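\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\allowdisplaybreaks[1]

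\title[Convergence to equilibrium in the Falk model]
{Convergence to equilibrium in the Falk model of shape memory alloys without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40; Secondary 74F05, 74N20, 93B07.}
\keywords{Shape memory alloys, Falk model, thermal damping, multiplier method, quadratic observability, \L ojasiewicz--Simon inequality}

\begin{document}
\begin{abstract}
We determine the large-time behavior of Falk's one-dimensional model of shape memory alloys without viscosity, for an insulated rod with hinged or sliding ends. For mechanical data of any size in the energy space and any initial temperature bounded above and away from zero, the solution converges strongly to a single equilibrium. No assumption is made on the set of equilibria. A limit with nonzero strain is approached at least algebraically, and exponentially if it is nondegenerate. At the unstrained state the linearized mechanical equation is undamped. If the limit is a stable unstrained state, the convergence is still algebraic, but for every nonzero motion the time integral of the squared strain grows like $\log t$. The proof uses compensated multipliers and time averaging near strained states. Near the unstrained state it uses an observability inequality for the square of a beam vibration, whose resonant case rests on the Fermat--Euler theorem about squares in arithmetic progression.
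\end{abstract}
\maketitle

\section{Introduction}

Shape memory alloys pass from a symmetric phase, austenite, to sheared martensitic phases when they are cooled. Falk \cite{Falk} described this transition by a Ginzburg--Landau theory with the shear strain as order parameter; see also \cite[Chapter~5]{BS}. The resulting system couples a nonlinear beam equation to a heat equation and contains no viscosity. Sprekels and Zheng \cite{SZ} proved in 1989 that it has global smooth solutions. Weak solutions were constructed by Aiki \cite{Aiki} and, in the energy class, by Yoshikawa \cite{Yoshikawa}.

The large-time theory has been developed for models with an added viscous stress. Sprekels, Zheng and Zhu \cite{SZZ} treat the viscous Ginzburg--Landau system, and \cite{RZ,ShenZZ} treat viscous models without the strain-gradient term. In these works the strain rate is dissipated directly. For the system without viscosity, Suzuki and Yoshikawa \cite{SY} and Suzuki and Tasaki \cite{ST} studied the stationary solutions and their Lyapunov stability. To our knowledge, it has remained open whether heat conduction alone brings the rod to rest.

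The corresponding question for a heated string has recently been answered. Bies and Cie\'slak \cite{BC1} proved convergence of large regular solutions, and Bies and Fuest \cite{BF} allowed nonlinear conductivities and thermal stresses. For rough data, Winkler \cite{Winkler} proved uniform convergence of displacement and temperature, and Bies and Cie\'slak \cite{BC2} obtained exponential convergence in the energy space. The string has a linear elastic law, one equilibrium on each energy level, and a coupling coefficient that never vanishes. The Falk model has none of these properties.

After rescaling, the model reads
\begin{equation}\label{sys}
\begin{cases}
u_{tt}+u_{xxxx}=\bigl(\theta u_x+f(u_x)\bigr)_x,&(x,t)\in(0,\pi)\times(0,\infty),\\
\theta_t-\kappa\theta_{xx}=\theta u_xu_{xt},&(x,t)\in(0,\pi)\times(0,\infty),\\
\theta_x(0,t)=\theta_x(\pi,t)=0,&t>0,\\
(u,u_t,\theta)(x,0)=(u_0,u_1,\theta_0)(x),&x\in(0,\pi).
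\end{cases}
\end{equation}
The unknowns are the displacement $u$ and the absolute temperature $\theta$. The conductivity $\kappa$ is a positive constant and $f=W'$. Falk's potential is
\begin{equation}\label{falk}
W(\eps)=-\tfrac12\theta_c\eps^2-a_4\eps^4+a_6\eps^6,\qquad \theta_c,a_4,a_6>0.
\end{equation}
At $x=0$ and $x=\pi$ we prescribe the same one of the conditions
\begin{equation}\label{bc}
\begin{cases}
u=u_{xx}=0,&\text{hinged ends},\\
u_x=u_{xxx}=0,&\text{sliding ends}.
\end{cases}
\end{equation}
With $\av{\cdot}$ denoting the spatial mean, the energy, the entropy and the entropy production are
\[
E=\av{\tfrac12u_t^2+\tfrac12u_{xx}^2+W(u_x)+\theta},\qquad
S=\av{\log\theta-\tfrac12u_x^2},\qquad
D=\kappa\av{\theta_x^2/\theta^2}.
\]
They satisfy $E'=0$ and $S'=D$. All information on the decay of $u_t$ must therefore be extracted from the integrability of $D$.

Our starting point is the method of Liao \cite[Proposition~4.3 and Lemma~4.4]{Liao} for a linear thermoelastic rod with degenerate, time-dependent conductivity. There a localized primitive of the temperature controls the velocity on a subinterval. A mechanical multiplier, compensated by an interior weight, spreads this control over the rod. Time averaging of the equations then removes the low-order terms. Two features make this scheme suitable for \eqref{sys}: the multiplier step uses the coupling only on the support of the weight, and no rough coefficient is differentiated in time. As in \cite{BC2}, we work with $\log\theta$ and with the geometric mean of the temperature.

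There are three obstacles to carrying this out. First, the coupling coefficient is the strain $u_x$ itself. It has zero mean, so it vanishes somewhere at every instant, and its time derivative lies only in $H^{-1}$. We place the weight where the limiting strain has a sign. In the averaging step we use that the coupling term is an exact time derivative.

Second, the equilibria need not be isolated, and trajectories are not known beforehand to be precompact. We apply the multipliers to the residual of the equilibrium equation. The resulting estimate needs only uniform closeness of the strain to a limit profile, and it can be combined with the \L ojasiewicz--Simon argument \cite{Simon,HJ}.

Third, if the strain tends to zero, the coupling disappears everywhere, and energy could escape to high frequencies without being converted into heat. The temperature then observes only $u_x^2$. Quadratic observations also occur in bilinear stabilization, where Ball and Slemrod \cite{BallSlemrod} used nonharmonic Fourier series to obtain weak convergence. Strong convergence requires a lower bound that is uniform in the frequency. The difficulty is that sums and differences of beam frequencies can coincide and cancel in $u_x^2$. We show by arithmetic arguments that enough of them do not.

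We obtain the following results.
\begin{enumerate}
\item Every energy solution converges to one equilibrium, with $u$ converging in $H^2$, $u_t$ in $L^2$ and $\theta$ uniformly. The limit carries the whole initial energy.
\item If the limiting strain is nonzero, the rate is at least algebraic, and it is exponential at nondegenerate equilibria.
\item If the limit is a stable austenitic state, the rate is at least algebraic. Unless $u\equiv0$, the integral $\int_0^t\av{u_x^2}\dd s$ is comparable to $\log t$, so the rate is never exponential.
\end{enumerate}

The precise statements are in Section~\ref{sec:setting}. Section~\ref{sec:tools} contains the global bounds and identifies the weak limits. Strained limits are treated in Section~\ref{sec:strained} and the austenitic limit in Section~\ref{sec:austenite}. Section~\ref{sec:examples} shows that both occur and lists what is not covered.

\section{Assumptions, energy solutions and main results}\label{sec:setting}

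\subsection{The potential and the data}
Let $\TT=\RR/2\pi\ZZ$. We extend $\theta$ to $\TT$ as an even function. We extend $u$ as an odd function for hinged ends and as an even function for sliding ends. In the second case we subtract the rigid motion $\av{u_0}+t\av{u_1}$. Let $X^j$ be the space of real functions in $H^j(\TT)$ with zero mean and with the parity of $u$.

\begin{hypothesis}\label{hyp}
The potential $W:\RR\to\RR$ is real analytic, even and bounded below, with $W(0)=0$. The data satisfy $u_0\in X^2$ and $u_1\in X^0$, and $\theta_0$ is even and positive with $\log\theta_0\in L^\infty(\TT)$.
\end{hypothesis}

The potential \eqref{falk} is admissible for all values of its parameters. Since $f$ is odd, the equations preserve the parities above.

Spatial norms are taken with respect to $\dd x/2\pi$, and $\|\cdot\|$ is the $L^2$ norm. We write $\partial^{-1}g$ for the zero-mean primitive of $g-\av g$, and $\|g\|_{-j}=\|\partial^{-j}g\|$. Recall that $H^1(\TT)$ is an algebra and acts boundedly by multiplication on $L^2$ and on $H^{-1}$. Throughout,
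\[
\eps=u_x,\qquad v=u_t,\qquad \tau=\log\theta,\qquad \Theta=e^{\av\tau}=\exp\bigl(S+\tfrac12\|\eps\|^2\bigr).
\]

\subsection{Solutions and equilibria}

\begin{definition}\label{def}
An \emph{energy solution} is a pair
\[
u\in C([0,\infty);X^2)\cap C^1([0,\infty);X^0),\qquad
\theta\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1),
\]
with $\theta$ even, that takes the initial data and satisfies both equations of \eqref{sys} in distributions on $\TT\times(0,\infty)$. An \emph{equilibrium} is a pair $(u_*,\theta_*)\in X^2\times(0,\infty)$ whose strain $\eps_*=u_*'$ satisfies
\begin{equation}\label{equil}
u_*''''=\bigl(\theta_*\eps_*+f(\eps_*)\bigr)'.
\end{equation}
It is \emph{nondegenerate} if the bilinear form
\begin{equation}\label{hess}
\av{\varphi_{xx}\psi_{xx}+(\theta_*+f'(\eps_*))\varphi_x\psi_x}+\theta_*\av{\eps_*\varphi_x}\av{\eps_*\psi_x}
\end{equation}
has trivial kernel on $X^2$.
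\end{definition}

The form \eqref{hess} is the second variation of the energy at fixed entropy. At the austenitic state $u_*=0$ it is positive definite exactly when $\theta_*+f'(0)>-1$.

\subsection{Main results}

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Assume Hypothesis~\ref{hyp} and let $\kappa>0$. Problem \eqref{sys}, \eqref{bc} has a unique energy solution, and there is an equilibrium $(u_*,\theta_*)$ such that
\[
d(t):=\|u(t)-u_*\|_{H^2}+\|u_t(t)\|+\|\theta(t)-\theta_*\|_\infty\to0\quad\text{as }t\to\infty.
\]
In particular, this equilibrium has energy $E$ and entropy $S_\infty:=\lim_{t\to\infty}S(t)\ge S(0)$.
\end{theorem}

\begin{theorem}[Rates]\label{thm:rates}
In the setting of Theorem~\ref{thm:conv}, the following hold with constants $c,C,\gamma>0$ depending on the solution.
\begin{enumerate}
\item If $u_*\ne0$, then $d(t)\le C(1+t)^{-\gamma}$. If the equilibrium is also nondegenerate, then $d(t)\le Ce^{-\gamma t}$.
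\item If $u_*=0$, $\theta_*+f'(0)>-1$ and $u\not\equiv0$, then $d(t)\le C(1+t)^{-\gamma}$ and
\begin{equation}\label{loglaw}
c\log t\le\int_0^t\|u_x(s)\|^2\dd s\le C\log t\quad\text{for all large }t.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Analytic tools and global bounds}\label{sec:tools}

Fix $T=12\pi$. A \emph{window} is an interval $I=[s,s+T]$ with $s\ge0$. We put $D_I=\int_ID\dd t$ and denote the norm of $L^p(\TT\times I)$ by $\|\cdot\|_{p,I}$. A time $t\in I$ is \emph{good} if $D(t)\le D_I/T$; every window contains such times. Constants may depend on $\kappa$, $W$ and the solution, but not on the time or the window.

The first tool is the periodic $L^4$ estimate of Zygmund \cite{Zygmund} (see also \cite{Bourgain}), combined with Duhamel's formula.

\begin{lemma}\label{lem:L4}
If $I=[s,s+T]$ and $z\in C(I;L^2)$ satisfies $iz_t+z_{xx}\in L^1(I;L^2)$, then
\[
\sup_I\|z\|+\|z\|_{4,I}\le C\Bigl(\|z(s)\|+\int_I\|iz_t+z_{xx}\|\dd t\Bigr).
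\]
\end{lemma}

The second is a Moser--Alikakos iteration \cite{Alikakos}. Similar iterations are used for the string in \cite{BC1,Winkler}.

\begin{lemma}[Heat equation with a rough potential]\label{lem:heat}
Let $g\in C([s,s'];H^{-1})$ with $s'-s\le T$ and $\sup\|g\|_{H^{-1}}\le K\le K_0$. For $\theta(s)\in L^2$, the equation $\theta_t-\kappa\theta_{xx}=g\theta$ has a unique solution in $C([s,s'];L^2)\cap L^2(s,s';H^1)$. It depends on $(g,\theta(s))$ in a Lipschitz way on bounded sets. If $\theta(s)>0$ and $\log\theta(s)\in L^\infty$, then $\theta>0$ and
\begin{equation}\label{maxprin}
\|\log\theta(t)-b\|_\infty\le\|\log\theta(s)-b\|_\infty+CK,\qquad b\in\RR,\ t\in[s,s'],
\end{equation}
where $C$ depends only on $\kappa$ and $K_0$.
\end{lemma}

\begin{proof}
For $y\in H^1$ we have $|\av{gy^2}|\le CK\|y\|_\infty\|y\|_{H^1}\le CK\|y\|_{L^1}^{1/3}\|y\|_{H^1}^{5/3}$. By Young's inequality, for every real $p$,
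\begin{equation}\label{garding}
|p\av{gy^2}|\le\kappa\|y_x\|^2+C(1+|p|K)^6\|y\|_{L^1}^2 .
\end{equation}
The case $p=2$ is a G\aa rding inequality, so Lions' theorem gives existence and uniqueness. The energy estimate for a difference of solutions, whose source is $(g-\widetilde g)\widetilde\theta\in L^2(s,s';H^{-1})$, gives the Lipschitz dependence.

By approximation, it suffices to prove \eqref{maxprin} for $K>0$, smooth $g$ and smooth positive $\theta(s)$. For $|p|\ge2$ and $y=\theta^{p/2}$, \eqref{garding} yields
\[
\av{\theta^p}'=-4\kappa\frac{p-1}{p}\|y_x\|^2+p\av{gy^2}\le C(1+|p|K)^6\av{\theta^{p/2}}^2 .
\]
Fix a sign and take $p_j=\pm2^jK_0/K$ for $j\ge1$. Multiply $\theta$ by a constant so that $\max\theta(s)^{\pm1}=1$, and set $m_j=\max\{1,\sup_t\av{\theta^{p_j}}\}$. Gronwall's inequality gives $m_1\le C$, and integration gives $m_j\le C^jm_{j-1}^2$. Hence $m_j^{2^{-j}}\le C$, and $\theta^{\pm K_0/K}\le C$ in the limit $j\to\infty$. Undoing the normalization, we get $\pm\log\theta(t)\le\max(\pm\log\theta(s))+CK$.
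\end{proof}

Global solvability is essentially known \cite{SZ,Aiki,Yoshikawa}. We include a short proof in our class, together with the bounds needed later.

\begin{proposition}[Global solutions]\label{prop:global}
Under Hypothesis~\ref{hyp} there is a unique energy solution. Its energy is constant, $S'=D$, and
\begin{gather}
\tau_t=\kappa\tau_{xx}+\kappa\tau_x^2+\tfrac12(\eps^2)_t,\label{tau}\\
\sup_{t\ge0}\bigl(\|u\|_{H^2}+\|v\|+\|\tau\|_\infty\bigr)+\int_0^\infty D\dd t<\infty,\label{bounds}\\
\|\theta-\Theta\|_{H^1}\le C\sqrt D,\qquad 0\le\av\theta-\Theta\le CD.\label{Theta}
\end{gather}
Moreover, for every window $I=[t-T,t]$ and every $\theta_*>0$,
\begin{equation}\label{temp}
\|\tau(t)-\log\theta_*\|_\infty\le\sup_I|\log\Theta-\log\theta_*|+C\Bigl(\sqrt{D_I}+\sup_I\|v\|\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $u$ in a ball of $C([0,t_0];X^2)\cap C^1([0,t_0];X^0)$, let $\theta$ be given by Lemma~\ref{lem:heat} with $g=\eps v_x$. The force $(\theta\eps+f(\eps))_x\in L^2(0,t_0;X^0)$ is a bounded Lipschitz function of $u$. Solving the linear beam equation with this force gains a factor $\sqrt{t_0}$. The contraction principle therefore gives local existence and uniqueness, and $\theta>0$ by Lemma~\ref{lem:heat}.

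The beam energy $\frac12(\|v\|^2+\|u_{xx}\|^2)$ has derivative $-\av{(\theta\eps+f(\eps))\eps_t}=-\av{\theta+W(\eps)}'$. Thus $E$ is constant, and $\|u\|_{H^2}$, $\|v\|$ and $\av\theta$ are bounded. Since $\|g\|_{H^{-1}}\le C\|v\|$, Lemma~\ref{lem:heat} bounds $\tau$ on finite time intervals, and the solution is global.

Testing the heat equation with $\varphi/\theta$ gives \eqref{tau}, whose mean is $S'=D$. As $S\le\log\av\theta$, the function $D$ is integrable and $\av\tau$ is bounded. At a good time of $I$ we have $\|\tau-\log\Theta\|_\infty\le C\sqrt{D_I}$. Starting \eqref{maxprin} from that time proves \eqref{temp} and completes \eqref{bounds}. Finally, \eqref{Theta} follows from Taylor's formula for $e^{\tau-\av\tau}$ and Poincar\'e's inequality.
\end{proof}

\begin{lemma}[Weak limits]\label{lem:weak}
As $s\to\infty$,
\begin{equation}\label{slow}
\sup_{s\le t\le s+T}\|\eps(t)-\eps(s)\|_\infty+\|v(s)\|_{-1}\to0.
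\end{equation}
If $s_n\to\infty$ and $\eps(s_n)\to\eps_*$ uniformly, then $u_*=\partial^{-1}\eps_*$ and $\theta_*=\exp(S_\infty+\frac12\|\eps_*\|^2)$ form an equilibrium. If $\eps_*\ne0$, its zero set is nonempty and has empty interior.
\end{lemma}

\begin{proof}
Let $s_n\to\infty$. The pair $(\eps,v)$ is bounded in $H^1\times L^2$ and Lipschitz in time with values in $H^{-1}\times H^{-2}$. Along a subsequence, $\eps(s_n+\cdot)$ therefore converges uniformly on $\TT\times[0,T]$ to some $\psi$, and $v(s_n+\cdot)\to\partial^{-1}\psi_t$ in $C([0,T];H^{-1})$. Since $\tau_x(s_n+\cdot)\to0$ in $L^2$, differentiating \eqref{tau} in $x$ gives $(\psi^2)_{xt}=0$.

Thus $\psi(\cdot,t)^2-\psi(\cdot,0)^2$ is constant in $x$. Both squares have minimum zero, because $\psi$ is continuous with zero spatial mean. The constant is therefore zero, and continuity in time gives $\psi_t=0$. This proves \eqref{slow}.

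By \eqref{Theta}, $\theta(s_n+\cdot)\to\theta_*$ in $L^2$, and the mechanical equation passes to the limit \eqref{equil}. Hence $\eps_*''=\theta_*\eps_*+f(\eps_*)+c_*$ for a constant $c_*$. If $\eps_*$ vanishes on an interval, then $c_*=0$, and $\eps_*\equiv0$ by uniqueness for this ordinary differential equation.
\end{proof}

Define the entropy gap and the energy at entropy $S_\infty$ by
\[
Y(t)=S_\infty-S(t)=\int_t^\infty D\dd s,\qquad
\Phi(u)=\tfrac12\|u_{xx}\|^2+\av{W(u_x)}+\exp\bigl(S_\infty+\tfrac12\|u_x\|^2\bigr).
\]
Along the solution the last term equals $\Theta e^Y$. Conservation of energy thus takes the form
\begin{equation}\label{gap}
\Theta(e^Y-1)=\Phi(u)-E+\tfrac12\|v\|^2+\av\theta-\Theta .
\end{equation}

\section{Convergence to a strained equilibrium}\label{sec:strained}

In this section we assume that $\eps(s_n)\to\eps_*\ne0$ uniformly for some $s_n\to\infty$. Let $(u_*,\theta_*)$ be the equilibrium of Lemma~\ref{lem:weak}. Since $\av{\eps_*}=0$, we can fix $\nu>0$ and a smooth $\rho\ge0$ on $\TT$ with $\av\rho=1$ and $\eps_*\le-2\nu$ on $\operatorname{supp}\rho$.

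\subsection{Observability of the residual}
We measure the departure from equilibrium by
\[
w=u-\partial^{-3}\bigl(\Theta\eps+f(\eps)\bigr),\qquad
N=\|v\|^2+\|w_{xx}\|^2,\qquad \ell=\|v\|_{-2}^2+\|w\|^2\le N .
\]
Then
\begin{equation}\label{wv}
w_t=v+r_1,\qquad v_t=-w_{xxxx}+r_2,
\end{equation}
where $r_1=-\partial^{-3}(\Theta'\eps+(\Theta+f'(\eps))v_x)$ and $r_2=((\theta-\Theta)\eps)_x$. Since $\Theta'=\Theta(D-\av{\eps_xv})$, the bounds \eqref{bounds} and \eqref{Theta} give
\begin{equation}\label{rem}
\|r_1\|_{H^2}\le C(\|v\|+D),\qquad\|r_2\|\le C\sqrt D .
\end{equation}
The quadratic identities below are justified by truncating the Fourier series in \eqref{wv} and \eqref{tau} and passing to the limit. As $N$ is bounded, \eqref{wv} and \eqref{rem} imply $|N'|\le C(N+D)$. Hence, on every window,
\begin{equation}\label{comp}
N_I:=\sup_IN\le C\Bigl(\inf_IN+D_I\Bigr).
\end{equation}
The next two statements adapt \cite[Proposition~4.3 and Lemma~4.4]{Liao}.

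\begin{proposition}[Compensated multipliers]\label{prop:mult}
If $\sup_I\|\eps-\eps_*\|_\infty\le\nu$ on a window $I$, then $N_I\le C(D_I+\sup_I\ell)$.
\end{proposition}

\begin{proof}
Put $R=\sqrt{ND}+D+\ell^{1/8}N^{7/8}$. Interpolation gives $\|w_x\|+\|v\|_{-1}\le2(\ell N)^{1/4}$. Therefore
\begin{equation}\label{interp}
(\|w_x\|+\|v\|_{-1})\sqrt N+\|v\|_{-1}^{1/2}N^{3/4}\le CR .
\end{equation}

\emph{Step 1: the velocity on the support of $\rho$.}
Let $P=\partial^{-1}\tau$ and $F=\av{\rho vP}$. Writing $\frac12(\eps^2)_t=(\eps v)_x-\eps_xv$ in \eqref{tau}, we find
\[
P_t=\kappa\tau_x+\eps v-\av{\eps v}+\partial^{-1}(\kappa\tau_x^2-\eps_xv).
\]
Consequently,
\begin{align*}
F'={}&\av{\rho\eps v^2}+\kappa\av{\rho v\tau_x}-\av{\rho v}\av{\eps v}-\av{(\kappa\tau_x^2-\eps_xv)\,\partial^{-1}(\rho v)}\\
&-\av{w_{xx}(\rho P)_{xx}}+\av{\rho r_2P}.
\end{align*}
We have $\|P\|_{H^2}\le C\sqrt D$ and $|\av{\rho v}|\le C\|v\|_{-1}$. For the fourth term we use $\|\eps_xv\|_{L^1}\le C\|v\|$ and $\|\partial^{-1}(\rho v)\|_\infty\le C\|v\|_{-1}^{1/2}\|v\|^{1/2}$. Since $\eps\le-\nu$ on $\operatorname{supp}\rho$, \eqref{interp} gives
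\[
F'\le-\nu\av{\rho v^2}+CR,\qquad|F|\le CR .
\]

\emph{Step 2: the beam multiplier.}
The function $1-\rho$ has a periodic primitive $\chi$. Let $G=\av{v(\chi w_x+\frac32\rho w)}$. Integration by parts in \eqref{wv} yields
\begin{align*}
G'={}&-\tfrac12\|v\|^2-\tfrac32\|w_{xx}\|^2+2\av{\rho v^2}-\av{w_{xx}(2\rho'w_x+\tfrac32\rho''w)}\\
&+\av{v(\chi r_{1,x}+\tfrac32\rho r_1)}+\av{r_2(\chi w_x+\tfrac32\rho w)} .
\end{align*}
The term containing $r_1$ is at most $C\|v\|_{-1}\|r_1\|_{H^2}$. By \eqref{rem} and \eqref{interp},
\[
G'\le-\tfrac12N+2\av{\rho v^2}+CR,\qquad|G|\le CR .
\]

\emph{Step 3: integration over the window.}
The functional $\mathcal L=G+2F/\nu$ satisfies $\mathcal L'\le-\frac12N+CR$ and $|\mathcal L|\le CR$. Choose $t_1$ and $t_2$ in the first and last thirds of $I$ with $D(t_i)\le3D_I/T$, and integrate between them. Since $R\le\delta N+C_\delta(D+\ell)$ for every $\delta>0$, we obtain
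\[
\inf_IN\le C\delta N_I+C_\delta\Bigl(D_I+\sup_I\ell\Bigr).
\]
For small $\delta$ the claim follows from \eqref{comp}.
\end{proof}

\begin{lemma}[Time averaging]\label{lem:avg}
For every $\delta>0$ there are $r,C_\delta>0$ such that $\sup_I\ell\le\delta N_I+C_\delta D_I$ on every window with $\sup_I\|\eps-\eps_*\|_\infty\le r$.
\end{lemma}

\begin{proof}
Let $A=\sqrt{N_I}$, $B=\sqrt{D_I}$ and $0<h<1$. Constants without a subscript do not depend on $h$. Note that $D_I\le CB$. By \eqref{wv} and \eqref{rem},
\begin{equation}\label{modulus}
\|v(t)-v(t')\|_{-2}+\|w(t)-w(t')\|\le C(|t-t'|A+B),\qquad t,t'\in I .
\end{equation}

\emph{Step 1: division by the limiting strain.}
There is $K_h>0$ such that
\begin{equation}\label{ehrling}
\|\phi\|\le h^2\|\phi\|_{H^1}+K_h\|\eps_*\phi\|_{-1},\qquad\phi\in H^1 .
\end{equation}
Otherwise, Rellich's theorem would produce $\phi\in H^1$ with $\|\phi\|=1$ and $\eps_*\phi$ constant. The constant is zero because $\eps_*$ has a zero. Then $\phi$ vanishes on a dense set by Lemma~\ref{lem:weak}, a contradiction. We take $r=1/(2K_h)$.

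\emph{Step 2: the velocity.}
Given $t\in I$, take a subinterval of $I$ of length $3h$ containing $t$. Choose $t_1$ and $t_2$ in its first and last thirds with $D(t_i)\le D_I/h$, and put $\phi=\eps(t_2)-\eps(t_1)$. Integration of \eqref{tau} gives
\[
\tfrac12\bigl(\eps(t_1)+\eps(t_2)\bigr)\phi=\tau(t_2)-\tau(t_1)-\kappa\int_{t_1}^{t_2}(\tau_{xx}+\tau_x^2)\dd t',
\]
so that $\|\eps_*\phi\|_{-1}\le r\|\phi\|+C_hB$. On the other hand,
\[
\partial^{-1}\phi=\int_{t_1}^{t_2}v\dd t'=w(t_2)-w(t_1)-\int_{t_1}^{t_2}r_1\dd t',
\]
so that $\|\phi\|_{H^1}\le C(A+B)$. Now \eqref{ehrling} yields $\|\phi\|\le Ch^2A+C_hB$. The average of $v$ over $[t_1,t_2]$ is $\partial^{-1}\phi/(t_2-t_1)$, and $t_2-t_1\ge h$. Together with \eqref{modulus}, this shows that
\[
\sup_I\|v\|_{-2}\le ChA+C_hB .
\]

\emph{Step 3: the residual.}
Let $J\subset I$ be an interval of length $\sqrt h$ containing $t$. The second equation in \eqref{wv} gives $\|\int_Jw\dd t'\|\le2\sup_I\|v\|_{-2}+CB$. Dividing by $\sqrt h$ and using \eqref{modulus}, we get $\|w(t)\|\le C\sqrt hA+C_hB$. Hence $\sup_I\ell\le ChN_I+C_hD_I$, and it remains to choose $h$ small.
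\end{proof}

Combining Proposition~\ref{prop:mult} and Lemma~\ref{lem:avg}, we find $r_0>0$ such that
\begin{equation}\label{obs}
N_I\le CD_I\qquad\text{whenever }\sup_I\|\eps-\eps_*\|_\infty\le r_0 .
\end{equation}

\subsection{Convergence and rates}
We need the \L ojasiewicz--Simon inequality in the following form, which is a special case of \cite[Theorem~1]{FM}.

\begin{theorem}\label{thm:LS}
Let $X$ be a real Hilbert space and let $\Phi$ be real analytic near a critical point $u_*\in X$. If $\Phi''(u_*):X\to X^*$ is Fredholm of index zero, there are $\vartheta\in(0,\frac12]$ and $C$ such that, in a neighborhood of $u_*$,
\begin{equation}\label{LS}
|\Phi(u)-\Phi(u_*)|^{1-\vartheta}\le C\|\Phi'(u)\|_{X^*}.
\end{equation}
\end{theorem}

When $\Phi''(u_*)$ is invertible, Taylor's formula gives \eqref{LS} with $\vartheta=\frac12$.

\begin{proposition}\label{prop:strained}
Under the assumption of this section, $d(t)\to0$ at the rates stated in Theorem~\ref{thm:rates}\textup{(i)}.
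\end{proposition}

\begin{proof}
\emph{Step 1: the gradient of $\Phi$.}
The functional $\Phi$ is analytic on $X^2$, because $u\mapsto u_x$ is bounded from $X^2$ to $C(\TT)$. By \eqref{equil}, $u_*$ is a critical point. The Hessian is \eqref{hess}, a compact perturbation of the scalar product of $X^2$. Thus Theorem~\ref{thm:LS} applies. Along the solution,
\[
\Phi'(u)\varphi=\av{w_{xx}\varphi_{xx}}+\Theta(e^Y-1)\av{\eps\varphi_x},
\qquad\text{so}\qquad\|\Phi'(u)\|_{(X^2)^*}\le C(\sqrt N+Y).
\]
Since $u_*=\partial^{-3}(\theta_*\eps_*+f(\eps_*))$, we also have
\begin{equation}\label{close}
\|u-u_*\|_{H^2}+|\log\Theta-\log\theta_*|\le C\bigl(\sqrt N+\|\eps-\eps_*\|_\infty+Y\bigr).
\end{equation}
By \eqref{slow}, \eqref{obs} and \eqref{close}, $(u,v)\to(u_*,0)$ in $X^2\times X^0$ on the windows $[s_n,s_n+T]$. Evaluating \eqref{gap} at their good times gives $\Phi(u_*)=E$.

\emph{Step 2: one window.}
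Call $s$ admissible if $s\ge\bar s$ and $\|\eps(s)-\eps_*\|_\infty\le r$. Fix $r$ small and $\bar s$ large. By \eqref{slow}, \eqref{obs} and \eqref{close}, both $N_I\le CD_I$ and \eqref{LS} then hold on $I=[s,s+T]$ for every admissible $s$. At a good time $t\in I$, \eqref{gap} gives
\[
Y(s)\le Y(t)+D_I\le C\bigl(|\Phi(u(t))-E|+D_I\bigr).
\]
Hence $Y(s)^{1-\vartheta}\le C(\sqrt{D_I}+Y(s))$. The last term is absorbed if $\bar s$ is large. Since $D_I=Y(s)-Y(s+T)$, we arrive at
\begin{equation}\label{disc}
Y(s)^{2-2\vartheta}\le C\bigl(Y(s)-Y(s+T)\bigr).
\end{equation}
By \eqref{disc} and the concavity of $y\mapsto y^\vartheta$,
\begin{equation}\label{length}
\int_I\|v\|\dd t\le C\sqrt{D_I}\le C\bigl(Y(s)^\vartheta-Y(s+T)^\vartheta\bigr).
\end{equation}

\emph{Step 3: all later windows.}
Suppose that $s,s+T,\dots,s+(m-1)T$ are admissible. Summing \eqref{length} and using $\|\varphi_x\|_\infty\le C\|\varphi\|^{1/4}\|\varphi_{xx}\|^{3/4}$, we get
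\[
\|\eps(s+mT)-\eps(s)\|_\infty\le CY(s)^{\vartheta/4},
\]
with $C$ independent of $m$. For $s=s_n$ with $n$ large, induction shows that every $s+mT$ is admissible. Hence $\int_0^\infty\|v\|\dd t<\infty$, and $u(t)$ converges in $L^2$, necessarily to $u_*$. All large times are then admissible, and $\|\eps(t)-\eps_*\|_\infty\le CY(t)^{\vartheta/4}$. By \eqref{obs}, \eqref{close} and \eqref{temp},
\[
d(t)\le CY(t-T)^{\vartheta/4}\quad\text{for large }t .
\]
Finally, \eqref{disc} implies $Y(t)\le Ct^{-1/(1-2\vartheta)}$ if $\vartheta<\frac12$, and exponential decay if $\vartheta=\frac12$.
\end{proof}

\section{Decay to the austenitic state}\label{sec:austenite}

\subsection{A quadratic observability inequality}
This subsection concerns the linear equation
\begin{equation}\label{lin}
iz_t+z_{xx}=a\operatorname{Re}z,\qquad\av z=0,
\end{equation}
with a constant $a\in\RR$. Its real part $\psi=\operatorname{Re}z$ solves $\psi_{tt}+\psi_{xxxx}=a\psi_{xx}$, and $\psi_t=-\operatorname{Im}z_{xx}$. For $q\in L^2(I;H^1)$ define the seminorm
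\[
[q]_I=\inf\bigl\{\|(q-y)_x\|_{2,I}+\|y_t\|_{L^2(I;H^{-1})}:\ y\in L^2(I;H^1)\cap H^1(I;H^{-1})\bigr\}.
\]
Clearly $[q]_I\le\|q_x\|_{2,I}$. Lemma~\ref{lem:nonlin} will show that this seminorm of $\eps^2$ is what the dissipation controls.

\begin{proposition}[Quadratic observability]\label{prop:quad}
For every $a\in\RR$ there is $C$ with the following property. If $I=[s,s+T]$ and $z\in C(I;H^1)$ is an even or odd solution of \eqref{lin}, then
\begin{equation}\label{quad}
\|z(s)\|\,\|z_x(s)\|\le C\bigl([\psi^2]_I+\|z(s)\|^2\bigr).
\end{equation}
If $a>-1$, the term $\|z(s)\|^2$ can be omitted.
\end{proposition}

We take $I=[0,T]$, drop the subscript $I$, and denote spatial Fourier coefficients by a hat. For $\eta\in C_c^\infty(0,T)$ put
\[
Q(\xi,\lambda)=\int_0^T\eta(t)\hat q_\xi(t)e^{i\lambda t}\dd t .
\]

\begin{lemma}\label{lem:bessel}
Let $\Gamma$ be a set of points $(\xi,\lambda)$ with $\xi$ a positive integer and $\lambda\ge\xi^2/4$. Suppose that, for each $\xi$, the corresponding $\lambda$ lie in at most two cosets of $\ZZ$ in $\RR$. Then
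\[
\sum_\Gamma\xi^2|Q(\xi,\lambda)|^2\le C_\eta\Bigl([q]+\sup_t\|q(t)\|_{L^1}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Write $q=(q-y)+y$. By Bessel's inequality in time, $q-y$ contributes at most $C_\eta\|(q-y)_x\|_2^2$. For $y$ we integrate by parts once and use $\xi/\lambda\le4/\xi$. Bessel's inequality bounds its contribution by
\[
C_\eta\sum_{\xi\ge1}\xi^{-2}\int_0^T\bigl(|\hat y_\xi'|^2+|\hat y_\xi|^2\bigr)\dd t .
\]
Now use $|\hat y_\xi|\le|\hat q_\xi-\hat y_\xi|+\|q\|_{L^1}$ and take the infimum over $y$.
\end{proof}

The theorem of Fermat and Euler states that no four distinct squares of integers form an arithmetic progression; see \cite[Chapter~XIV]{Dickson} and \cite{vdP}. We use it as follows.

\begin{lemma}\label{lem:fermat}
If $m>3j>0$ are integers, then $(m+j)(m-3j)$ and $(m-j)(m+3j)$ are not both perfect squares.
\end{lemma}

\begin{proof}
Suppose they are. Divide the progression $m-3j$, $m-j$, $m+j$, $m+3j$ by the greatest common divisor of its terms. This gives positive integers $B_0,\dots,B_3$ whose common difference $\Delta>0$ is coprime to each of them. The products $B_0B_2$ and $B_1B_3$ are squares, and $\gcd(B_i,B_{i+2})$ divides $2$. Hence, if $B_i$ is odd with $i\in\{0,1\}$, then $B_i$ and $B_{i+2}$ are odd squares, and $8$ divides $2\Delta$. One of the coprime numbers $B_0,B_1$ is odd, so $\Delta$ is even. Then both are odd, and all four terms are squares, which is impossible.
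\end{proof}

We first prove the inequality for an exactly quadratic dispersion relation.

\begin{lemma}\label{lem:model}
Let $\mu\in\RR$ and $Z=\sum_kc_ke^{i(kx-(k^2+\mu)t)}$ with $Z(0)\in H^1$. Assume that $|c_k|=|c_{-k}|$, and that $c_k=0$ when $k^2\le2|\mu|$. Then
\[
\|Z(0)\|\,\|Z_x(0)\|\le C_\mu\bigl([(Z+\bar Z)^2]+\|Z(0)\|^2\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: isolating one frequency.}
For $q=(Z+\bar Z)^2$ and $\xi\ge1$,
\[
\hat q_\xi=\sum_{m+j=\xi}\Bigl(c_mc_je^{-i(m^2+j^2+2\mu)t}+2c_m\bar c_{-j}e^{-i(m^2-j^2)t}+\bar c_{-m}\bar c_{-j}e^{i(m^2+j^2+2\mu)t}\Bigr).
\]
We call the terms of the first two kinds sum terms and difference terms. Take a function in $C_c^\infty(0,2\pi)$ of unit mass. Convolve it with the normalized indicator of $(0,2\pi)$ and with the measures
\[
\frac{\delta_{2\pi}-e^{2\pi i\sigma}\delta_0}{1-e^{2\pi i\sigma}},\qquad\sigma\in\{\pm2\mu,\pm4\mu\}\setminus\ZZ .
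\]
The result is a function $\eta\in C_c^\infty(0,T)$ of unit mass, and $\int\eta e^{i\lambda t}\dd t=0$ for all nonzero $\lambda\in\ZZ+\{0,\pm2\mu,\pm4\mu\}$.

Let $\Gamma$ consist of all $(\xi,\lambda)$ with $\xi\ge1$, $\lambda\ge\xi^2/4$ and $\lambda\in\ZZ\cup(\ZZ+2\mu)$. On $\Gamma$, the number $Q(\xi,\lambda)$ is the total coefficient of $e^{-i\lambda t}$ in $\hat q_\xi$. Terms of the third kind do not contribute, since $\lambda>0$. For fixed $\xi=m+j$, the value of $m^2+j^2$ determines the unordered pair $\{m,j\}$, and $m^2-j^2$ determines the ordered pair. Thus $Q(\xi,\lambda)$ involves at most one unordered pair through sum terms, and at most one difference term.

Put $b(m,j)=|c_m||c_j|$, with the convention $c_k=0$ for $k\notin\ZZ$. Let $m\ge|j|$ be integers with $m+j\ge1$ and $j^2>2|\mu|$. Then $\frac12j^2<j^2+\mu<\frac32j^2$, and the point $(m+j,m^2+j^2+2\mu)$ lies in $\Gamma$. With $h=(j^2+\mu)/(m+j)$ we have $(m+h)^2-(j-h)^2=m^2+j^2+2\mu$. Hence
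\begin{equation}\label{step}
b(m,j)\le|Q(m+j,m^2+j^2+2\mu)|+2b(m+h,j-h).
\end{equation}
Let $\mathcal P$ be the set of integer pairs $m\ge j>0$ with $j^2>2|\mu|$. Put $\Lambda=4+|\mu|$, and call a pair in $\mathcal P$ \emph{separated} if $m\ge\Lambda j$.

\emph{Step 2: separated pairs.}
We claim that every separated pair satisfies $b(m,j)\le|Q(\xi,\lambda)|$ at a point of $\Gamma$ with $\xi\in\{m+j,m-j\}$. Here we use $b(m,j)=b(m,-j)$.

Suppose that $\mu\ne0$. By \eqref{step} for $(m,\pm j)$, it suffices to show that the two numbers $(j^2+\mu)/(m\pm j)$ are not both integers. If they were, $\mu$ would be an integer. The number $\gcd(m+j,m-j)$ would divide $2j$ and $j^2+\mu$, and hence $2\mu$. The least common multiple of $m+j$ and $m-j$ would divide $j^2+\mu$. This gives
\[
m^2-j^2\le2|\mu|(j^2+\mu)\le3|\mu|j^2,
\]
contrary to $m\ge\Lambda j$.

Suppose that $\mu=0$. Both points $(m\pm j,m^2-j^2)$ lie in $\Gamma$ and carry a difference term of modulus $2b(m,j)$. A sum term with indices $m',j'$ can occur at $(\xi,\lambda)$ only if $2\lambda-\xi^2=(m'-j')^2$. At our two points, $2\lambda-\xi^2$ equals $(m+j)(m-3j)$ and $(m-j)(m+3j)$. By Lemma~\ref{lem:fermat}, one of the points carries no sum term. This proves the claim.

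In both cases the chosen point determines the pair, and $m+j\le2\xi$. Therefore
\begin{equation}\label{far}
\sum_{\text{separated}}(m+j)^2b(m,j)^2\le4\sum_\Gamma\xi^2|Q|^2 .
\end{equation}

\emph{Step 3: the remaining pairs.}
If $j\le m<\Lambda j$ and $\xi=m+j$, then
\[
\frac{\xi}{2(\Lambda+1)^2}<h<\frac34j .
\]
The map $(m,j)\mapsto(m+h,j-h)$ preserves $\xi$ and is injective by Step~1. Its value either lies in $\mathcal P$ or is a zero of $b$. Since $j\le\xi/2$, after at most $(\Lambda+1)^2$ iterations we reach a separated pair or a zero of $b$. We iterate \eqref{step} along these chains, square and sum. By injectivity, each pair occurs in a bounded number of chains. With \eqref{far} we obtain
\[
\tfrac14\|Z(0)\|^2\|Z_x(0)\|^2\le\sum_{\mathcal P}(m+j)^2b(m,j)^2\le C_\mu\sum_\Gamma\xi^2|Q|^2 .
\]
Lemma~\ref{lem:bessel} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
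Write $A_0=\|z(0)\|$, $A_1=\|z_x(0)\|$, $z_j=\hat z_j(0)$, $q=\psi^2$ and $\mathcal B=[q]+A_0^2$. Put $\mu=a/2$. By \eqref{lin} and parity,
\[
\hat\psi_j''+(j^4+aj^2)\hat\psi_j=0,\qquad|\hat\psi_j(0)|^2+j^{-4}|\hat\psi_j'(0)|^2=|z_j|^2\qquad(j\ne0).
\]
For $j^2>|a|$ we can write
\[
\hat\psi_j=c_je^{-i\omega_jt}+\bar c_{-j}e^{i\omega_jt},\qquad\omega_j=\sqrt{j^4+aj^2}=j^2+\mu+O(j^{-2}),
\]
and $|c_j|=|c_{-j}|$ is comparable to $|z_j|$. For every $j$, including the finitely many others, it follows that $\hat\psi_j=\sum_\pm p_j^\pm(t)e^{\pm ij^2t}$ with $\|p_j^\pm\|_{C^2[0,T]}\le C|z_j|$.

\emph{Step 1: a fixed low mode.}
We show that, for each $l\ge1$,
\begin{equation}\label{low}
|z_l|A_1\le C_l\mathcal B .
\end{equation}
Let $k\ge k_0$, where $k_0\ge4l^2$ is so large that $k^2>|a|$ and $\omega_k\ge(k+l)^2/4$. Consider integers $m\ge j$ with $m+j=k+l$ and $m\ne k$. Then $m\ge|j|$ and $2(m-l)\ge k-l$. Moreover,
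\[
m^2-j^2-k^2=2(k+l)(m-k)-l^2,\qquad m^2+j^2-k^2=2(m-k)(m-l)+l^2 .
\]
Hence all four numbers $k^2\pm m^2\pm j^2$ have modulus at least $k/2$. We insert $\hat q_{k+l}=\sum\hat\psi_m\hat\psi_j$ into $Q(k+l,\omega_k)$. In these terms, and in the term containing $\bar c_{-k}\hat\psi_l$, we integrate by parts twice. Since $\sum|z_m||z_j|\le A_0^2$, this gives, for any fixed $\eta$,
\[
\Bigl|Q(k+l,\omega_k)-2c_k\int_0^T\eta\hat\psi_l\dd t\Bigr|\le C_{l,\eta}k^{-2}A_0^2 .
\]
Multiply by $k$, square, and sum over $k\ge k_0$ using Lemma~\ref{lem:bessel}. The modes $|k|<k_0$ contribute at most $k_0A_0$ to $A_1$. We obtain $|\int\eta\hat\psi_l\dd t|\,A_1\le C_{l,\eta}\mathcal B$. The function $\hat\psi_l$ ranges over a two-dimensional space, so two suitable choices of $\eta$ give \eqref{low}.

\emph{Step 2: the high modes.}
For an integer $L>|a|$, let
\[
Z=\sum_{|k|>L}c_ke^{i(kx-(k^2+\mu)t)},\qquad\widetilde\psi=Z+\bar Z .
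\]
Constants without a subscript do not depend on $L$. Lemma~\ref{lem:L4} gives $\|\partial_x^n\psi\|_4+\|\partial_x^n\widetilde\psi\|_4\le CA_n$ for $n=0,1$. The function $(e^{-i\omega_kt}-e^{-i(k^2+\mu)t})e^{ikx}$ vanishes at $t=0$, and its image under $i\partial_t+\partial_x^2$ is $O(k^{-2})$ on $[0,T]$. The same lemma therefore gives
\[
\|\psi-\widetilde\psi\|_4\le C_L\sum_{l=1}^L|z_l|+CL^{-2}A_0,\qquad
\|(\psi-\widetilde\psi)_x\|_4\le C_LA_0+CL^{-2}A_1 .
\]
By H\"older's inequality and \eqref{low},
\[
[\widetilde\psi^2]\le[\psi^2]+\|(\psi^2-\widetilde\psi^2)_x\|_2\le C_L\mathcal B+CL^{-2}A_0A_1 .
\]
We also have $A_0\le C\|Z(0)\|+2\sum_{l=1}^L|z_l|$ and $A_1\le C\|Z_x(0)\|+LA_0$. Hence \eqref{low} and Lemma~\ref{lem:model} yield
\[
A_0A_1\le C\|Z(0)\|\,\|Z_x(0)\|+C_L\mathcal B\le C_L\mathcal B+CL^{-2}A_0A_1 .
\]
A large $L$ gives \eqref{quad}.

\emph{Step 3: the case $a>-1$.}
If the last assertion failed, there would be solutions with $\|z^n(0)\|=1$ and $[(\psi^n)^2]\le\|z_x^n(0)\|/n$. By \eqref{quad}, $z^n(0)$ is bounded in $H^1$. A subsequence converges in $C([0,T];L^2)$ to a nonzero solution $z\in C([0,T];H^1)$. Since $[(\psi^n)^2]\to0$, its real part satisfies $(\psi^2)_{xt}=0$. As in Lemma~\ref{lem:weak}, this forces $\psi_t=0$. Since $j^4+aj^2>0$ for $j\ne0$, we get $z=0$, a contradiction.
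\end{proof}

\subsection{Strong convergence and the logarithmic law}
We return to the nonlinear problem and assume that $\|\eps(t)\|_\infty\to0$. Put $\theta_*=e^{S_\infty}$, $a=\theta_*+f'(0)$ and
\[
z=\eps-i\partial^{-1}v,\qquad\alpha(t)=e^{S(t)}+f'(0),\qquad\beta=\theta-e^{S}+\frac{f(\eps)}\eps-f'(0).
\]
Then $z$ is even or odd, $\|z_x\|^2=\|u_{xx}\|^2+\|v\|^2$, and $\|z(t)\|\to0$ by \eqref{slow}. Let $\Pi_L$ be the projection onto the modes $|k|\ge L$. The mechanical equation becomes
\begin{equation}\label{nls}
iz_t+z_{xx}=\alpha\eps+\Pi_1(\beta\eps).
\end{equation}
Since $f$ is odd, $f(\eps)/\eps-f'(0)$ is a smooth function of $\eps$ that vanishes to second order at zero. By \eqref{Theta}, $\|\beta\|_{H^1}\le C(\sqrt D+\|\eps\|_\infty)$. Thus $\int_I\|\alpha-a+\beta\|_{H^1}\dd t$ is bounded over all windows $I=[s,s+T]$ and tends to zero as $s\to\infty$.

Let $z^\circ$ solve \eqref{lin} on $I$ with $z^\circ(s)=z(s)$. Gronwall's inequality in both time directions and Lemma~\ref{lem:L4} give, for $j=0,1$ and uniformly in $L\ge1$,
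\begin{gather}
\sup_I\|\partial_x^jz\|+\|\partial_x^j\Pi_Lz\|_{4,I}\le C\inf_I\|\partial_x^jz\|,\label{str}\\
\|\partial_x^j(z-z^\circ)\|_{4,I}\le o(1)\|\partial_x^jz(s)\|\quad\text{as }s\to\infty.\label{approx}
\end{gather}

\begin{lemma}[Lower bound for the dissipation]\label{lem:nonlin}
For all large $s$,
\begin{equation}\label{nonlin}
\|z(s)\|\,\|z_x(s)\|\le C\bigl(\sqrt{D_I}+\|z(s)\|^2\bigr).
\end{equation}
If $a>-1$, the term $\|z(s)\|^2$ can be omitted.
\end{lemma}

\begin{proof}
Let $q=\eps^2$ and $y=-2\theta_*^{-1}\theta e^{-q/2}$. The heat equation gives $y_t=-2\kappa\theta_*^{-1}e^{-q/2}\theta_{xx}$, so $\|y_t\|_{H^{-1}}\le C\sqrt D$. Furthermore,
\[
(q-y)_x=\theta_*^{-1}e^{-q/2}\bigl(2\theta_x-(\theta-\Theta)q_x\bigr)+\bigl(1-\theta_*^{-1}\Theta e^{-q/2}\bigr)q_x .
\]
The first term is $O(\sqrt D)$ in $L^2$. The coefficient of $q_x$ in the second tends to zero uniformly, and $\|q_x\|_{2,I}\le C\|z(s)\|\|z_x(s)\|$ by \eqref{str}. With \eqref{approx} and H\"older's inequality we obtain
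\[
[(\operatorname{Re}z^\circ)^2]_I\le C\sqrt{D_I}+o(1)\|z(s)\|\,\|z_x(s)\| .
\]
Now apply Proposition~\ref{prop:quad} to $z^\circ$ and absorb the last term.
\end{proof}

On the windows $J_n=[nT,(n+1)T]$ we use the notation
\[
D_n=D_{J_n},\qquad M_n=\|z(nT)\|^2,\qquad\beta_n=\|\beta\|_{2,J_n},\qquad\Sigma_n=\sum_{m<n}M_m .
\]
Estimate \eqref{Theta} bounds the temperature fluctuation by $\sqrt{D_n}$, which need not be summable. The next lemma uses that the fluctuation is driven by $\eps^2$.

\begin{lemma}\label{lem:beta}
For every $n$, $\sum_{m<n}\beta_m\le C(1+\Sigma_n)$.
\end{lemma}

\begin{proof}
The function $\varsigma=\tau-\frac12\eps^2-S$ has zero mean, and $|\beta|\le C(|\varsigma|+\eps^2)$. By \eqref{str}, $\|\eps^2\|_{2,J_n}\le CM_n$. Let $p=\|\varsigma\|_{-1}\le\|\varsigma\|$ and $p_n=p(nT)$. From \eqref{tau} we get
\[
(p^2)'=-2\kappa\av{\varsigma(\varsigma+\tfrac12\eps^2)}+2\kappa\av{\partial^{-1}\varsigma\;\partial^{-1}(\tau_x^2)}
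\le-\kappa\|\varsigma\|^2+C\bigl(\|\eps^2\|^2+pD\bigr).
\]
The supremum $\bar p$ of $e^{\kappa(t-nT)/2}p(t)$ over $J_n$ therefore satisfies $\bar p^2\le p_n^2+CM_n^2+C\bar pD_n$. Hence $\bar p\le p_n+C(M_n+D_n)$, and
\[
p_{n+1}\le e^{-\kappa T/2}p_n+C(M_n+D_n),\qquad\|\varsigma\|_{2,J_n}\le C(p_n+M_n+D_n).
\]
Summing both inequalities proves the lemma, since $\sum D_n<\infty$.
\end{proof}

For $j=0,1$ and $L\ge1$ define
\[
\mathcal E_L^j=\|\partial_x^j\Pi_Lz\|^2+\alpha\|\partial_x^j\Pi_Lu\|^2 .
\]
When we differentiate using \eqref{nls}, the contributions of $\alpha\eps$ cancel. Since $\alpha'=e^SD$, what remains is
\[
(\mathcal E_L^j)'=e^SD\|\partial_x^j\Pi_Lu\|^2-2\av{\partial_x^j\Pi_L(\operatorname{Im}z)\;\partial_x^j(\beta\eps)} .
\]
By \eqref{str} and the boundedness of $\|z_x\|$, we have $\|\beta_x\|_{2,J_n}\le C(\sqrt{D_n}+\sqrt{M_n})$. H\"older's inequality with exponents $4,2,4$ now gives, uniformly in $L$,
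\begin{equation}\label{tails}
\int_{J_n}|(\mathcal E_L^1)'|\dd t\le C(D_n+\beta_n+M_n),\qquad
\int_{J_n}|(\mathcal E_1^0)'|\dd t\le CM_n(D_n+\beta_n).
\end{equation}

\begin{proposition}[No escape of energy]\label{prop:aust}
If $\|\eps(t)\|_\infty\to0$, then $E=\theta_*$, and $d(t)\to0$ with $u_*=0$.
\end{proposition}

\begin{proof}
At good times $t_n\in J_n$, \eqref{Theta} gives
\[
\tfrac12\|z_x(t_n)\|^2=E-\av{W(\eps(t_n))}-\av{\theta(t_n)}\to E-\theta_* .
\]
Suppose that this limit is positive. By \eqref{str}, $\|z_x(nT)\|\ge c>0$ for large $n$. Since $M_n\to0$, \eqref{nonlin} gives $M_n\le CD_n$ for large $n$. Hence $\sum M_n<\infty$, and $\sum\beta_n<\infty$ by Lemma~\ref{lem:beta}.

Let $\delta>0$. By \eqref{tails} there is $n_0$ such that $\int_{n_0T}^\infty|(\mathcal E_L^1)'|\dd t\le\delta$ for every $L$. Choose $L$ with $\mathcal E_L^1(n_0T)\le\delta$. As $\|z(t)\|\to0$, we have $\|z_x(t)\|^2-\mathcal E_L^1(t)\to0$. Thus $\limsup\|z_x(t)\|^2\le2\delta$, which is a contradiction for small $\delta$.

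Therefore $E=\theta_*$, and $\|z_x(t)\|\to0$ by \eqref{str}. The temperature converges uniformly by \eqref{temp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Proposition~\ref{prop:global} gives the solution. The strains $\eps(t)$ form a precompact subset of $C(\TT)$. If they have a nonzero limit point as $t\to\infty$, Proposition~\ref{prop:strained} applies. Otherwise they tend to zero uniformly, and Proposition~\ref{prop:aust} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Part (i) is contained in Proposition~\ref{prop:strained}. In part (ii) we have $a>-1$. Since $u\not\equiv0$, \eqref{str} shows that $M_n>0$ for all $n$.

\emph{Step 1: lower bound for $\Sigma_n$.}
Since $\|u\|\le\|z\|$ and $\alpha\to a>-1$, the quantity $\mathcal E_1^0(nT)$ is comparable to $M_n$ for large $n$. Also $D_n+\beta_n\to0$. By \eqref{tails},
\[
\mathcal E_1^0((n+1)T)\ge e^{-C(D_n+\beta_n)}\mathcal E_1^0(nT)
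\]
for large $n$. Lemma~\ref{lem:beta} then gives $M_n\ge ce^{-C_1\Sigma_n}$ for some $C_1>0$. It follows that
\[
e^{C_1\Sigma_{n+1}}\ge e^{C_1\Sigma_n}(1+C_1M_n)\ge e^{C_1\Sigma_n}+cC_1 .
\]
Hence $\Sigma_n\ge c\log n$ for large $n$.

\emph{Step 2: decay of the entropy gap.}
We have $E=\theta_*=\Phi(0)$ and
\[
\Phi(u)-E=\tfrac12\|u_{xx}\|^2+\tfrac a2\|u_x\|^2+O(\|u_x\|_\infty^4).
\]
For large $t$, \eqref{gap} and \eqref{Theta} thus give $c\|z_x\|^2\le Y\le C(\|z_x\|^2+D)$. Put $Y_n=Y(nT)$. Using a good time of $J_n$ and \eqref{str}, we find $Y_n\le C(\|z_x(nT)\|^2+D_n)$. Lemma~\ref{lem:nonlin} now yields
\[
M_nY_n\le CD_n=C(Y_n-Y_{n+1}),\qquad\text{so}\qquad Y_n\le Ce^{-c_1\Sigma_n}
\]
for some $c_1>0$. By Step~1, $Y$ decays at least algebraically. So does $d$, because \eqref{temp} gives $d(t)\le C\sqrt{Y(t-T)}$ for large $t$.

\emph{Step 3: the logarithmic law.}
Since $M_n\le CY_n\le Ce^{-c_1\Sigma_n}$ for large $n$, we have $e^{c_1\Sigma_{n+1}}\le e^{c_1\Sigma_n}+C$. Hence $\Sigma_n\le C\log n$. For $a>-1$, all frequencies $\sqrt{j^4+aj^2}$ with $j\ne0$ are positive and comparable to $j^2$. Integrating each mode in time shows that $\|\operatorname{Re}z^\circ\|_{2,I}$ is comparable to $\|z(s)\|$. By \eqref{approx}, $\int_{J_n}\|\eps\|^2\dd t$ is comparable to $M_n$ for large $n$. The two bounds for $\Sigma_n$ give \eqref{loglaw}.
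\end{proof}

\section{Examples and scope of the results}\label{sec:examples}

For Falk's potential, the type of the limit can often be read off from the initial energy and entropy.

\begin{example}[A hot rod]
Let $W$ be given by \eqref{falk} and suppose that $e^{S(0)}+\min f'>-1$. Then the solution converges to $(0,E)$. Unless $u\equiv0$, it obeys Theorem~\ref{thm:rates}(ii).
\end{example}

\begin{proof}[Verification]
We have $\theta_*\ge e^{S_\infty}\ge e^{S(0)}$. Testing \eqref{equil} with $u_*$ gives
\[
0=\|u_*''\|^2+\av{\theta_*\eps_*^2+f(\eps_*)\eps_*}\ge(1+\theta_*+\min f')\|\eps_*\|^2 .
\]
Hence $u_*=0$, $\theta_*=E$ and $\theta_*+f'(0)>-1$.
\end{proof}

\begin{example}[A cold rod]
If $E<e^{S(0)}$, the limit has nonzero strain. For \eqref{falk} with $\theta_c>1$ and hinged ends, this holds when $\theta_0\in(0,\theta_c-1)$ is constant, $u_1=0$, and $u_0=\delta\sin x$ with $\delta\ne0$ small.
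\end{example}

\begin{proof}[Verification]
If $u_*=0$, Theorem~\ref{thm:conv} gives $E=\theta_*=e^{S_\infty}\ge e^{S(0)}$. For the stated data,
\[
E-e^{S(0)}=\tfrac14(1-\theta_c+\theta_0)\delta^2+O(\delta^4)<0 .\qedhere
\]
\end{proof}

\begin{remark}[Limitations]
The constants in Theorem~\ref{thm:rates} depend on the trajectory. In part (ii), \eqref{loglaw} forces $\gamma\le\frac12$, and we do not determine whether $\frac12$ is attained. If the limit is an austenitic state with $\theta_*+f'(0)\le-1$, we prove convergence but no rate.

Analyticity of $W$ is needed only for Theorem~\ref{thm:LS}. The boundary conditions enter through the reflection to $\TT$ and through the symmetry $|c_k|=|c_{-k}|$ in Lemma~\ref{lem:model}. Clamped ends, heat exchange at the boundary, and the austenitic limit on a ring without symmetry are not covered.
\end{remark}

\end{document}
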